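\documentclass[preprint]{elsarticle}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{mathtools}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tf}{t_{\rm f}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\begin{frontmatter}

\title{Nonlinear Drift, Linear Memory and the Fluctuation-Dissipation Relation In and Out of Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many coarse-grained models combine a nonlinear drift, a memory term that is linear in the velocity, and a fluctuation-dissipation relation. The standard projection operator formalisms do not produce this combination, which leaves open for which systems it is nevertheless exact. We give a necessary and sufficient condition that holds for any drift, in and out of equilibrium. There is a critical noise temperature, which is determined by two-point correlation functions. Above it there is exactly one two-time memory kernel, and below it there is none. Then we apply the condition to Hamiltonian systems with their exact potential of mean force. For a generic interaction potential the equation fails after a finite time, for every kernel and every noise temperature. For two weakly coupled quartic oscillators it is exact at all times, and so is its stationary version with a convolution kernel.
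\end{abstract}

\begin{keyword}
Coarse-Graining, Generalized Langevin Equation, Potential of Mean Force, Fluctuation-Dissipation Relation, Non-Equilibrium Statistical Physics
\end{keyword}

\end{frontmatter}

\tableofcontents

\section{Introduction}

A coarse-grained model is of use only if its equation of motion is simple enough to be parameterized and solved. In soft matter physics and biomolecular modelling, a coordinate $x_t$ with velocity $v_t$ and mass $\mu$ is therefore often described by the {\it generalized Langevin equation} (GLE)
\begin{equation}
\label{eq:GLE}
\mu\dot v_t=-g_t-\int_0^t\dd\tau\;K(\tau,t)\,v_\tau+f_t\quad,
\end{equation}
together with the {\it fluctuation-dissipation relation} (FDR)
\begin{equation}
\label{eq:FDR}
\avg{f_tf_\tau}=\theta\,K(\tau,t)\qquad\text{for all }\tau\le t\quad.
\end{equation}
Usually the drift $g_t=U'(x_t)$ is the derivative of a potential of mean force, the kernel depends on $t-\tau$ only, and the {\it noise temperature} $\theta$ equals $k_BT$. Subscripts denote times along a trajectory, and angle brackets the average over the ensemble of trajectories.

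In the review ref.~\cite{Schilling}, Schilling showed that a projector of Zwanzig's type \cite{Zwanzig61} yields the potential of mean force but a nonlinear memory term, while Mori's projector \cite{Mori} yields linear memory but a linear drift. The review concludes that eqs.~\ref{eq:GLE} and \ref{eq:FDR} are in general approximate (see also ref.~\cite{Glatzel}). Exact equations with a potential of mean force have since been derived with additional, position-dependent memory \cite{Ayaz,VroylandtMonmarche}. Vroylandt obtained linear memory at the price of a cross-correlation term in the FDR \cite{Vroylandt}. H\'ery, Tepper and Netz gave sufficient conditions on the projected noise under which the FDR is recovered \cite{Hery}. Jung and Jung observed numerically that even an iteratively optimized kernel can fail to reproduce the velocity autocorrelation function \cite{Jung}. Out of equilibrium, an FDR holds for a linear drift \cite{Meyer17,Meyer19}, whereas the nonlinear equation of Hernandez and Somer \cite{Hernandez} has been obtained by truncating an expansion \cite{Kawai,Schilling}.

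The analytical work just listed fixes the kernel by a projection and tests the FDR afterwards. If the test fails, another kernel might still succeed. Here we regard eqs.~\ref{eq:GLE} and \ref{eq:FDR} as equations for the unknowns $K$ and $f$, as Widder, Zimmer and Schilling did for a linear drift \cite{Widder}. We call the GLE {\it exact} if these equations have a solution along the microscopic trajectories. We make no assumption on the distribution of $f_t$.

After an introductory example, we derive a necessary and sufficient condition for exactness in sec.~\ref{sec:criterion}. Sec.~\ref{sec:equilibrium} treats Hamiltonian systems in equilibrium, for which we prove that failure is generic and that there are nonlinear exceptions. Sec.~\ref{sec:noneq} covers systems out of equilibrium.

\subsection{The Work Done by a Bath}
\label{sec:example}

For a particle coupled linearly to harmonic oscillators, the GLE is exact in any external potential \cite{Zwanzig73}. Let us see what this implies for quantities that can be measured without knowing the kernel. One such quantity is the {\it residual force}
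\[
F_t\coloneqq\mu\dot v_t+g_t\quad.
\]
We pick a square-integrable random variable $Y$ and set $a(s)=\avg{Yv_s}$ and $Z=\int_0^t\dd s\,a(s)f_s$. The FDR gives
\begin{equation}
\label{eq:onesided}
\avg{Z^2}\le2\theta\int_0^t\dd s\int_0^s\dd\tau\;a(s)K(\tau,s)a(\tau)\quad,
\end{equation}
in fact with equality. From eq.~\ref{eq:GLE} we then obtain
\begin{equation}
\label{eq:work}
2\int_0^t\dd s\,\avg{Yv_s}\avg{YF_s}\;\le\;2\avg{YZ}-\frac{\avg{Z^2}}{\theta}\;\le\;\theta\avg{Y^2}\quad.
\end{equation}
The kernel has dropped out, and we have used no property of the harmonic bath other than eqs.~\ref{eq:GLE} and \ref{eq:onesided}.

To interpret this, let $Y$ be bounded with zero mean and multiply the canonical density by $1+\epsilon Y$. This costs the free energy $k_BT\epsilon^2\avg{Y^2}/2$ to leading order. For $\theta=k_BT$, eq.~\ref{eq:work} says that the mean residual force cannot do more than this amount of work along the mean trajectory. It is a dissipation inequality in the sense of Willems \cite{Willems}. It does not follow from the second law, because it contains a product of averages rather than the average of a product. We will see that it is, up to a borderline case, also sufficient.

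\section{A Criterion for Exactness}
\label{sec:criterion}

\subsection{Setting and Results}

Let $\mathbb H$ be the real Hilbert space of square-integrable random variables, which we assume to be separable. We now allow for $d$ coarse-grained coordinates. We regard a vector $X\in\mathbb H^d$ as the map $e\mapsto e\cdot X$ from $\mathbb R^d$ to $\mathbb H$, with adjoint $X^*Y=\avg{XY}$. Thus $X^*X'$ is a $d\times d$ correlation matrix, and $XX'^*$ is an operator of finite rank on $\mathbb H$. Its norm is at most $\|X\|\|X'\|$, where $\|X\|^2=\sum_i\avg{X_i^2}$. Operators act on vectors component by component. On a time interval $[0,\tf]$ we write $\|X\|_2^2=\int_0^{\tf}\dd t\,\|X_t\|^2$.

Our only assumption on the dynamics and on the drift is that $\|v\|_2$ and $\|F\|_2$ are finite. To cover the non-equilibrium case we generalize eq.~\ref{eq:FDR} to
\begin{equation}
\label{eq:FDRgen}
\avg{f_tf_\tau^\top}=K(\tau,t)\,\Theta(\tau)\quad,\qquad\tau\le t\quad,
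\end{equation}
where $\Theta(\tau)$ is a prescribed measurable matrix function, bounded together with its inverse. A {\it solution} is a square-integrable kernel for which eqs.~\ref{eq:GLE} and \ref{eq:FDRgen} hold at almost all times in $[0,\tf]$. We define
\[
u_t\coloneqq\Theta(t)^{-1}v_t\quad,\qquad
\cB_t\coloneqq\int_0^t\dd\tau\,\left(u_\tau F_\tau^*+F_\tau u_\tau^*\right)\quad,\qquad
\cN_t\coloneqq1-\cB_t\quad.
\]
The operator $\cB_t$ is compact and self-adjoint, and it is continuous in $t$. For $\Theta=\theta>0$ we have $\cB_t=\cW_t/\theta$ with the {\it work operator} $\cW_t\coloneqq\int_0^t\dd\tau\,(v_\tau F_\tau^*+F_\tau v_\tau^*)$. Its quadratic form is the left-hand side of eq.~\ref{eq:work}. We set
\[
\lambda(t)\coloneqq\sup_{\avg{Y^2}\le1}\avg{Y\,\cW_tY}\quad,\qquad
\theta_c(\tf)\coloneqq\max_{t\le\tf}\lambda(t)\quad.
\]
A reader who is mainly interested in the applications may go on to sec.~\ref{sec:equilibrium} after the following three statements.

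\begin{itemize}
\item[(i)] A solution exists if and only if $\cN_t\ge0$ for all $t\le\tf$ and
\begin{equation}
\label{eq:I}
I\coloneqq\sup_{\epsilon>0}\int_0^{\tf}\dd t\;\tr F_t^*(\cN_t+\epsilon)^{-1}F_t<\infty\quad.
\end{equation}
\item[(ii)] If all eigenvalues of $\cB_t$ are smaller than $1$ for all $t\le\tf$, there is exactly one solution. It is given by eq.~\ref{eq:FDRgen} with
\begin{equation}
\label{eq:solution}
f_t=\cS_t^*\cN_t^{-1}F_t\quad,\qquad\dot\cS_t=-u_tF_t^*\cN_t^{-1}\cS_t\quad,\qquad\cS_0=1\quad.
\end{equation}
\item[(iii)] For a constant noise temperature there is exactly one solution if $\theta>\theta_c(\tf)$, and there is none if $\theta<\theta_c(\tf)$. In the latter case no kernel even fulfills the inequality eq.~\ref{eq:onesided} for all test functions $a$ and all $t\le\tf$.
\end{itemize}

The last part of (iii) is the calculation of sec.~\ref{sec:example}, which holds unchanged for vectors. It quantifies the error: whichever linear memory one chooses, the variance of some component of the noise is too large by a factor of at least $\theta_c/\theta$. The rest of (iii) is a special case of (i) and (ii), which we now prove.

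\subsection{Necessity}
\label{sec:necessity}

If $K$ is a solution, then $\|f\|_2<\infty$ by eq.~\ref{eq:GLE} and the Cauchy-Schwarz inequality. We eliminate $K$ by means of eq.~\ref{eq:FDRgen} and note that $\avg{f_tf_\tau^\top}u_\tau=(u_\tau f_\tau^*)f_t$. This gives
\begin{equation}
\label{eq:Sf}
\cS_tf_t=F_t\qquad\text{with}\qquad\cS_t\coloneqq1-\int_0^t\dd\tau\;u_\tau f_\tau^*\quad.
\end{equation}
Conversely, any $f$ with $\|f\|_2<\infty$ that fulfills eq.~\ref{eq:Sf} defines a solution via eq.~\ref{eq:FDRgen}. Hence we only need to study eq.~\ref{eq:Sf}.

This equation is quadratic in $f$, but it has a first integral. The operator $\cS_t$ is absolutely continuous in norm, and
\[
\frac{\dd}{\dd t}\,\cS_t\cS_t^*=-u_t(\cS_tf_t)^*-(\cS_tf_t)u_t^*=-u_tF_t^*-F_tu_t^*\quad.
\]
Therefore
\begin{equation}
\label{eq:factor}
\cS_t\cS_t^*=\cN_t\quad.
\end{equation}
In particular $\cN_t\ge0$. As $\cS^*(\cS\cS^*+\epsilon)^{-1}\cS\le1$ for any bounded operator $\cS$, we also have $\tr F_t^*(\cN_t+\epsilon)^{-1}F_t\le\|f_t\|^2$. Thus $I\le\|f\|_2^2<\infty$.

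\subsection{Construction of the Kernel}

Now we assume $\cN_t\ge0$ and take $\epsilon>0$. Under the assumption of (ii) we may also take $\epsilon=0$, because then $\cN_t^{-1}$ exists and is continuous in $t$. We solve the linear equation
\[
\dot\cS^\epsilon_t=-u_tF_t^*(\cN_t+\epsilon)^{-1}\cS^\epsilon_t\quad,\qquad\cS^\epsilon_0=\sqrt{1+\epsilon}\quad.
\]
The norm of its coefficient is integrable, so Picard iteration gives a unique solution on $[0,\tf]$. Both $\mathcal M_t=\cS^\epsilon_t\cS_t^{\epsilon*}$ and $\mathcal M_t=\cN_t+\epsilon$ solve the linear problem
\[
\dot{\mathcal M}_t=-u_tF_t^*(\cN_t+\epsilon)^{-1}\mathcal M_t-\mathcal M_t(\cN_t+\epsilon)^{-1}F_tu_t^*\quad,\qquad\mathcal M_0=1+\epsilon\quad,
\]
hence they coincide. We define $f^\epsilon_t\coloneqq\cS_t^{\epsilon*}(\cN_t+\epsilon)^{-1}F_t$. Then $\cS^\epsilon_tf^\epsilon_t=F_t$ and $\dot\cS^\epsilon_t=-u_tf_t^{\epsilon*}$, i.e.
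\begin{equation}
\label{eq:regularized}
\left(\sqrt{1+\epsilon}-\cD^\epsilon_t\right)f^\epsilon_t=F_t\qquad\text{with}\qquad\cD^\epsilon_t\coloneqq\int_0^t\dd\tau\;u_\tau f_\tau^{\epsilon*}\quad.
\end{equation}
Moreover,
\begin{equation}
\label{eq:variance}
f_t^{\epsilon*}f^\epsilon_t=F_t^*(\cN_t+\epsilon)^{-1}F_t\quad.
\end{equation}
For $\epsilon=0$, eq.~\ref{eq:regularized} is eq.~\ref{eq:Sf}, which proves existence in (ii).

To see uniqueness, take any solution of eq.~\ref{eq:Sf}. By eq.~\ref{eq:factor}, $\cS_t$ is surjective. As it differs from the identity by a compact operator, it is invertible, and $\cS_t^{-1}=\cS_t^*\cN_t^{-1}$. Hence $f$ and $\cS$ fulfill eq.~\ref{eq:solution}, which determines them. This proves (ii).

\subsection{The Borderline Case}

It remains to prove sufficiency in (i) when $\cN_t$ is singular at some times. By eqs.~\ref{eq:I} and \ref{eq:variance} we have $\|f^\epsilon\|_2^2\le I$. Thus there is a sequence $\epsilon\to0$ along which $f^\epsilon$ converges weakly in $L^2([0,\tf];\mathbb H^d)$ to some $f$. We set $\cD_t\coloneqq\int_0^t\dd\tau\,u_\tau f_\tau^*$ and show that $\cD^\epsilon_t\to\cD_t$ in norm for each $t$.

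Let $\Pi$ be an orthogonal projection of finite rank on $\mathbb H$, and $\Pi^\perp=1-\Pi$. The Cauchy-Schwarz inequality gives
\[
\|\Pi^\perp\cD^\epsilon_t\|\le\sqrt I\,\|\Pi^\perp u\|_2\quad,\qquad
\|\cD^\epsilon_t\Pi^\perp\|\le\|u\|_2\,\|\Pi^\perp f^\epsilon\|_2\quad.
\]
If we apply $\Pi^\perp$ to eq.~\ref{eq:regularized} and use the first of these bounds, we find
\[
\|\Pi^\perp f^\epsilon\|_2\le\|\Pi^\perp F\|_2+I\,\|\Pi^\perp u\|_2\quad.
\]
The same three bounds hold for the weak limit. A suitable choice of $\Pi$ makes $\|\Pi^\perp u\|_2$ and $\|\Pi^\perp F\|_2$ as small as we like. Therefore $\cD^\epsilon_t-\cD_t$ is approximated, uniformly in $\epsilon$, by $\Pi(\cD^\epsilon_t-\cD_t)\Pi$. This is a finite matrix whose entries tend to zero by weak convergence, which proves the claim.

The norms of $\cD^\epsilon_t$ and $\cD_t$ are at most $\sqrt I\,\|u\|_2$. For any test function $Z$ with $\|Z\|_2<\infty$, dominated convergence thus gives
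\[
\left|\int_0^{\tf}\dd t\,\avg{Z_t\cdot(\cD^\epsilon_t-\cD_t)f^\epsilon_t}\right|^2\le I\int_0^{\tf}\dd t\,\|\cD^\epsilon_t-\cD_t\|^2\|Z_t\|^2\longrightarrow0\quad.
\]
We can therefore take the weak limit in eq.~\ref{eq:regularized} and obtain eq.~\ref{eq:Sf}. This completes the proof of (i). We do not claim uniqueness in the borderline case.

\subsection{The Criterion in Terms of Correlation Functions}
\label{sec:correlations}

We can write $\cW_t=\mathcal Z\mathcal Z'^*$, where $\mathcal Z(a,b)=\int_0^t\dd\tau\,(a\cdot v_\tau+b\cdot F_\tau)$ acts on pairs of functions of $\tau$, and $\mathcal Z'(a,b)=\mathcal Z(b,a)$. Hence $\cW_t$ has the same non-zero eigenvalues as $\mathcal Z'^*\mathcal Z$, which is the integral operator on $[0,t]$ with the kernel
\begin{equation}
\label{eq:matrix}
\begin{pmatrix}\avg{F_sv_\tau^\top}&\avg{F_sF_\tau^\top}\\[2pt]\avg{v_sv_\tau^\top}&\avg{v_sF_\tau^\top}\end{pmatrix}\quad.
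\end{equation}

In summary, three correlation functions determine $\theta_c$. If $\theta_c(\tf)>k_BT$, then no stochastic model of the form of eqs.~\ref{eq:GLE} and \ref{eq:FDR} with $\theta=k_BT$ reproduces all three on $[0,\tf]$, however its noise is generated.

Conditions of this type, which link the existence of a causal operator to the positivity of a family of quadratic forms, are familiar from triangular factorization \cite{GohbergKrein} and from $H^\infty$ estimation \cite{Hassibi}. The construction above is in the same spirit. We are not aware of an earlier statement of (i)--(iii).

\section{Equilibrium}
\label{sec:equilibrium}

We consider the canonical ensemble of a system with $n\ge2$ degrees of freedom and the Hamiltonian $|p|^2/2+V(\mathbf r)$ in mass-weighted coordinates $\mathbf r=(x,q)$. The observable is the first coordinate. This covers every observable that is linear in the positions, such as a center of mass. In units with $\mu=k_BT=1$, the potential of mean force and the residual force are
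\[
U(x)=-\ln\int\dd q\;e^{-V(x,q)}\quad,\qquad F=-\partial_xV+\avg{\partial_xV\,|\,x}\quad,
\]
where $\avg{\,\cdot\,|\,x}$ is the conditional average. Since $\avg{vF}=0$, the integrand of $\cW_t$ has the eigenvalues $\pm\|F\|$, and $\lambda(t)\le t\,\|F\|$. By (iii), the GLE with $\theta=1$ is thus {\it always} exact for $\tf<1/\|F\|$.

Next to this {\it two-time version} we discuss two others. The {\it convolution version}, which is the equation analyzed in ref.~\cite{Schilling}, is the special case $K(\tau,t)=K(t-\tau)$. In the {\it stationary version} the kernel is an integrable function of $t-\tau$, and the memory integral starts at $-\infty$. Our results are:

\begin{itemize}
\item[(iv)] Let $V$, $F$ and $U$ have polynomially bounded derivatives of all orders, and let $V$ grow at least linearly. If the convolution version is exact on some interval $[0,\tf]$, then
\begin{equation}
\label{eq:sumrule}
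\Cov\left(U''(x),\sigma^2(x)\right)=0\quad,\qquad\sigma^2(x)\coloneqq\avg{F^2|\,x}\quad.
\end{equation}
\item[(v)] Fix a smooth potential $V_{\rm ref}$ that grows at least linearly and has polynomially bounded derivatives of all orders. Let $V=V_{\rm ref}+\phi$, where $\phi$ lies in the closure $\mathbb X$ of $C_c^\infty(\mathbb R^n)$ in the uniform $C^2$ norm. For every $\theta$, the two-time version fails after a finite time on an open and dense subset of $\mathbb X$. On a dense $G_\delta$ subset it does so for all $\theta$ at once. On this subset the stationary version fails too, for all $\theta$ and all kernels with $|K(s)|\le C(1+s)^{-1-\delta}$, $\delta>0$.
\item[(vi)] Let $n=2$ and
\begin{equation}
\label{eq:quartic}
V_\alpha(x,q)=\tfrac14(x\cos\alpha+q\sin\alpha)^4+\tfrac14(q\cos\alpha-x\sin\alpha)^4\quad.
\end{equation}
For all sufficiently small $\alpha\ne0$, the two-time version and the stationary version are exact for all times with $\theta=1$. The convolution version is not exact on any interval.
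\end{itemize}

\subsection{A Sum Rule for Convolution Kernels}
\label{sec:sumrule}

We assume $F\ne0$, as otherwise (iv) is trivial. With the anti-self-adjoint Liouvillian $\cL$, the convolution version reads
\[
f_t=e^{t\cL}F+\int_0^t\dd s\;K(s)\,e^{(t-s)\cL}v\quad.
\]
Thus $f_t$ is continuous in $\mathbb H$, and $\theta K(t)=\avg{f_tF}$ is a Volterra equation with smooth coefficients. Hence $K$ is smooth and $\dot f_t=\cL f_t+K(t)v$. As $\avg{f_tf_\tau}$ depends on $t-\tau$ only,
\[
0=(\partial_t+\partial_\tau)\avg{f_tf_\tau}=K(t)\avg{vf_\tau}+K(\tau)\avg{vf_t}\quad.
\]
We set $\tau=0$, use $\avg{vF}=0$ and $K(0)=\avg{F^2}/\theta>0$, and find $\avg{vf_t}=0$. We differentiate this with $\cL v=F-U'$ and obtain
\[
K(t)=\avg{Ff_t}-\avg{U'f_t}\quad.
\]
This is the modified FDR of ref.~\cite{Vroylandt}. At $t=0$ the last term vanishes, hence $\theta=1$. Then eq.~\ref{eq:FDR} requires $\avg{U'f_t}=0$ on the whole interval.

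We take two time derivatives at $t=0$. With $\ddot f_0=\cL(\cL F+K(0)v)+\dot K(0)v$ and $\cL U'=U''v$, the average over the momenta gives
\[
0=\langle U'\ddot f_0\rangle=-\avg{U''\partial_xF}-\avg{\sigma^2}\avg{U''}\quad.
\]
Differentiation of $\int\dd q\,Fe^{-V}=0$ shows that $\avg{\partial_xF\,|\,x}=-\sigma^2(x)$, and eq.~\ref{eq:sumrule} follows.

In summary, a static average suffices to rule out the convolution version. The sum rule is fulfilled if $U$ is harmonic, and for the linearly coupled harmonic bath, in which $\sigma^2$ is constant.

\subsection{Generic Failure}
\label{sec:generic}

To prove (v), we show that for $M>0$ and $0\le\gamma<1$ the set
\[
O_{M,\gamma}\coloneqq\left\{\phi\in\mathbb X:\ \lambda(t)>Mt^\gamma\ \text{for some }t\ge1\right\}
\]
is open and dense. As in the work of Markus and Meyer on generic non-ergodicity \cite{MarkusMeyer}, the obstruction comes from regular motion near a stable equilibrium point.

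\subsubsection{A harmonic minimum in an anharmonic potential of mean force}

Assume that $V$ is exactly quadratic near a non-degenerate local minimum $\mathbf r_0=(x_0,q_0)$, and that $U$ is smooth with $U''''(x_0)\ne0$. We show that $\lambda(t)$ then grows linearly.

Near the minimum we use the amplitudes $A_j$ and the phases $\psi_j$ of the normal modes,
\[
x=x_0+\sum_je_jA_j\cos\psi_j\quad,\qquad\dot\psi_j=\nu_j>0\quad,
\]
labelled such that $e_1>0$. Let $\chi$ be the indicator function of the set on which all $A_j\le A_{\max}$. For small $A_{\max}$ this set is invariant and lies in the quadratic region. On it the canonical density is uniform in the phases. We define
\[
G(A)\coloneqq2\int\frac{\dd^n\psi}{(2\pi)^n}\;U'(x)\cos\psi_1\quad,\qquad
Y\coloneqq\chi\,\left(A_1\cos\psi_1+G\sin\psi_1\right)\quad,
\]
as well as $m_{AA}=\avg{\chi A_1^2}$, $m_{AG}=\avg{\chi A_1G}$ and $m_{GG}=\avg{\chi G^2}$. Both $x$ and $U'(x)$ are even in $\psi_1$. The average over the phases therefore gives
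\begin{align*}
a(s)=\avg{Yv_s}&=-\tfrac12e_1\nu_1\left(m_{AA}\sin\nu_1s+m_{AG}\cos\nu_1s\right)\quad,\\
\avg{YU'(x_s)}&=\tfrac12\left(m_{AG}\cos\nu_1s-m_{GG}\sin\nu_1s\right)\quad.
\end{align*}
As $\avg{YF_s}=\dot a(s)+\avg{YU'(x_s)}$, and $\int\dd s\,a\dot a$ is bounded, we obtain
\begin{equation}
\label{eq:growth}
\avg{Y\,\cW_tY}=\tfrac14e_1\nu_1\left(m_{AA}m_{GG}-m_{AG}^2\right)t+O(1)\quad.
\end{equation}
The term in parentheses is a Gram determinant. It is positive unless the continuous function $G$ is proportional to $A_1$. However, for $A_2=\ldots=A_n=0$ we have
\[
G=e_1U''(x_0)A_1+\tfrac18e_1^3U''''(x_0)A_1^3+o(A_1^3)\quad,
\]
which rules out proportionality. Thus such a potential belongs to every set $O_{M,\gamma}$.

\subsubsection{Density}

Any $\phi\in\mathbb X$ can be brought into this form by four changes, each of which is arbitrarily small in $C^2$.

First we approximate $\phi$ by an element of $C_c^\infty$, such that $V$ and $U$ are smooth, and we pick a global minimum $\mathbf r_0$ of $V$. Second, we add a small positive multiple of $|\mathbf r-\mathbf r_0|^2$, times a cutoff function, to make this minimum non-degenerate. Third, we add the difference between the second-order Taylor polynomial of $V$ and $V$ itself, times a cutoff function that equals one on a ball of radius $\rho$ around $\mathbf r_0$ and vanishes outside radius $2\rho$. This change is $O(\rho)$ in $C^2$, and it makes $V$ quadratic near $\mathbf r_0$.

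Finally, if $U''''(x_0)=0$, we add $\eta\,(x-x_0)^4\zeta(\mathbf r)$ with small $\eta$. Here $\zeta\in C_c^\infty$ is non-negative and vanishes near $\mathbf r_0$, but not on the entire hyperplane $x=x_0$. Such a function exists because $n\ge2$. The potential is unchanged near $\mathbf r_0$, while $U$ changes by $\eta\,(x-x_0)^4\avg{\zeta\,|\,x}+O((x-x_0)^8)$. Thus $U''''(x_0)$ becomes $24\,\eta\avg{\zeta\,|\,x_0}\ne0$.

\subsubsection{Openness and conclusion}

Let $\phi\in O_{M,\gamma}$. As $\cW_t$ is bounded, there are a time $t\ge1$ and a continuous phase space function $Y$ with compact support for which $\avg{Y\,\cW_tY}>Mt^\gamma\avg{Y^2}$. Let $\phi_k\to\phi$ in $\mathbb X$. Then the canonical densities converge uniformly, and the mean forces $U_k'=\avg{\partial_xV_k\,|\,x}_k$ converge locally uniformly. By energy conservation, all trajectories that start in the support of $Y$ stay in one compact set. There they converge uniformly on $[0,t]$ by Gr\"onwall's inequality. Hence $\avg{Yv_s}$, $\avg{YF_s}$ and $\avg{Y^2}$ converge, uniformly in $s\le t$, and the strict inequality holds for large $k$. So $O_{M,\gamma}$ is open.

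The first statement of (v) now follows from (iii) with $M=\theta$ and $\gamma=0$. By Baire's theorem, the intersection of the sets $O_{M,1-1/M}$, $M\in\mathbb N$, is a dense $G_\delta$. On it
\begin{equation}
\label{eq:unbounded}
\sup_{t\ge1}\;t^{-\gamma}\lambda(t)=\infty\qquad\text{for every }\gamma<1\quad,
\end{equation}
which gives the second statement.

The stationary version differs from eq.~\ref{eq:GLE} by the term $\int_{-\infty}^0\dd\tau\,K(t-\tau)v_\tau$. If $|K(s)|\le C(1+s)^{-1-\delta}$, where we may assume $\delta<1$, the norm of this term is $O((1+t)^{-\delta})$. We repeat the calculation of sec.~\ref{sec:example} with this term included, use $|\avg{Yv_s}|\le\|Y\|$, and obtain $\lambda(t)\le\theta+O(t^{1-\delta})$. This contradicts eq.~\ref{eq:unbounded} and completes the proof of (v).

In summary, for a generic Hamiltonian the failure of the GLE cannot be repaired by any other projector, kernel or effective temperature.

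\subsection{Exactness for All Times}
\label{sec:exact}

\subsubsection{A weak coupling condition}

We define $J_{XX'}\coloneqq\int_{-\infty}^\infty\dd t\,|\avg{X_tX'_0}|$ for $X,X'\in\{v,F\}$. We assume that these integrals are finite, that $F\ne0$, and that
\begin{equation}
\label{eq:weak}
\kappa\coloneqq J_{Fv}+\sqrt{J_{vv}J_{FF}}<\theta\quad.
\end{equation}
Then both the two-time version and the stationary version are exact for all times.

For the two-time version we use eq.~\ref{eq:matrix}. By Young's inequality each block has a norm of at most the corresponding $J$. A rescaling of one component, which leaves the eigenvalues unchanged, bounds both off-diagonal blocks by $\sqrt{J_{vv}J_{FF}}$. Hence $\lambda(t)\le\kappa<\theta$ for all $t$, and (iii) applies.

For the stationary version we take $k\in L^1(0,\infty)$ and define the stationary process $f^k_t\coloneqq F_t+\int_0^\infty\dd s\,k(s)v_{t-s}$. We need a fixed point of the map $\Phi(k)(t)\coloneqq\avg{f^k_tf^k_0}/\theta$, $t>0$. The autocorrelation function is even. Young's inequality therefore gives, on the ball $\|k\|_{L^1},\|k'\|_{L^1}\le\varrho\coloneqq\sqrt{J_{FF}/J_{vv}}$,
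\begin{align*}
\|\Phi(k)\|_{L^1}&\le\frac{J_{FF}+2J_{Fv}\varrho+J_{vv}\varrho^2}{2\theta}=\frac\kappa\theta\,\varrho\quad,\\
\|\Phi(k)-\Phi(k')\|_{L^1}&\le\frac{J_{Fv}+J_{vv}\varrho}{\theta}\,\|k-k'\|_{L^1}=\frac\kappa\theta\,\|k-k'\|_{L^1}\quad.
\end{align*}
Thus $\Phi$ is a contraction of the ball, and its fixed point is the required kernel.

\subsubsection{Two quartic oscillators}

We now verify eq.~\ref{eq:weak} for the potential of eq.~\ref{eq:quartic}. All constants below are independent of $\alpha$ for $0<|\alpha|\le1$. We write $V_\alpha=(x^4+q^4)/4+\alpha R_\alpha$, where $R_\alpha$ is a quartic polynomial with bounded coefficients that tends to $x^3q-xq^3$ as $\alpha\to0$. Then
\[
F=-\alpha\left(\partial_xR_\alpha-\avg{\partial_xR_\alpha\,|\,x}\right)\quad.
\]
From $(x^2+q^2)^2/8\le V_\alpha\le(x^2+q^2)^2/4$ we obtain $\int\dd q\,e^{-V_\alpha}\ge2e^{-(1+x^2)^2/4}$. For $|q|\ge2(1+|x|)$ the conditional density of $q$ is therefore at most $e^{-q^4/16}$. So all conditional moments of $q$ are bounded by polynomials in $|x|$. Repeated use of
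\[
\partial_x\avg{h\,|\,x}=\avg{\partial_xh\,|\,x}-\Cov(h,\partial_xV_\alpha\,|\,x)
\]
shows that $F/\alpha$, $U'$ and all their derivatives are polynomially bounded.

The coordinates $y_1=x\cos\alpha+q\sin\alpha$ and $y_2=q\cos\alpha-x\sin\alpha$ are independent oscillators with $\ddot y_j=-y_j^3$. Let $\Lambda$ be a solution of $\Lambda''=-\Lambda^3$ with minimal period $2\pi$ and energy $E$. We parameterize phase space by
\[
y_j=\omega_j\Lambda(\psi_j)\quad,\qquad\dot y_j=\omega_j^2\Lambda'(\psi_j)\quad,\qquad\omega_j>0\quad,
\]
such that $\dot\psi_j=\omega_j$. The Jacobian has the modulus $4E\omega_j^2$. Hence the phases are uniformly distributed, and each frequency has the density $w(\omega)\propto\omega^2e^{-E\omega^4}$. For $X,X'\in\{v,F/\alpha\}$ a Fourier expansion in the phases gives
\[
\avg{X_tX_0'}=\sum_{\mathbf m\in\mathbb Z^2}\int\dd\omega_1\dd\omega_2\;w(\omega_1)w(\omega_2)\,X_{\mathbf m}\overline{X'_{\mathbf m}}\;e^{\mathrm i(m_1\omega_1+m_2\omega_2)t}\quad.
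\]
The term $\mathbf m=0$ vanishes, because $v$ and $F$ are odd under the inversion of phase space, which shifts both phases by $\pi$. In every other term we choose $j$ with $m_j\ne0$ and integrate by parts twice in $\omega_j$. This produces a factor $(m_jt)^{-2}$, and there are no boundary terms, as $w(0)=w'(0)=0$. For $k,l\le2$, the Cauchy-Schwarz inequality and Parseval's identity bound $\sum_{\mathbf m}|\partial_{\omega_j}^kX_{\mathbf m}||\partial_{\omega_j}^lX'_{\mathbf m}|$ by a polynomial in $\omega_1$ and $\omega_2$. This polynomial is integrable against $w$ and its derivatives. Thus $|\avg{X_tX'_0}|\le C/(1+t^2)$, and
\[
J_{vv}\le C\quad,\qquad J_{Fv}\le C|\alpha|\quad,\qquad J_{FF}\le C\alpha^2\quad.
\]
So $\kappa=O(\alpha)$, and eq.~\ref{eq:weak} holds with $\theta=1$ for small $\alpha$.

Finally we test the sum rule. For $\alpha\to0$, $x$ and $q$ become independent with density proportional to $e^{-x^4/4}$. With $s=\avg{x^2}$, integration by parts gives $\avg{x^4}=1$ and $\avg{x^6}=3s$. In this limit $U''\to3x^2$ and
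\[
\sigma^2(x)/\alpha^2\longrightarrow\avg{(3x^2q-q^3)^2\,|\,x}=9sx^4-6x^2+3s\quad.
\]
The polynomial bounds allow us to use dominated convergence, and we obtain
\[
\alpha^{-2}\Cov(U'',\sigma^2)\longrightarrow3\left(18s^2-6(1-s^2)\right)=18\,(4s^2-1)\quad.
\]
Since $1=\avg{x^4}^2\le\avg{x^2}\avg{x^6}=3s^2$, the limit is at least $6$. By (iv) the convolution version fails, which completes the proof of (vi).

In summary, this system has neither a harmonic potential of mean force nor a constant $\sigma^2$, so it belongs to neither of the two classical exact cases. Nevertheless it obeys a GLE with the potential of mean force, linear memory and the unmodified FDR at all times.

\section{Non-Equilibrium}
\label{sec:noneq}

In sec.~\ref{sec:criterion} we used neither a Liouvillian nor stationarity. The criterion therefore applies to relaxing, driven and active systems, as long as the residual force is square-integrable. The drift may be, for instance, the derivative of a time-dependent potential of mean force. Since
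\[
\|\cB_t\|\le2\int_0^t\dd\tau\;\|u_\tau\|\,\|F_\tau\|\quad,
\]
there is a unique exact kernel at least until the right-hand side reaches $1$. It continues uniquely up to the first time at which an eigenvalue of $\cB_t$ equals $1$, and (i) decides whether it can be continued further.

Let us compare this with the non-stationary GLE of refs.~\cite{Meyer17,Meyer19}. For a scalar observable $A_t$, continuously differentiable in $\mathbb H$ and with $\avg{A_t^2}>0$, we look for an equation
\begin{equation}
\label{eq:nsGLE}
\dot A_t=D(A_t,t)-\int_0^t\dd\tau\;K(\tau,t)A_\tau+f_t\quad,\qquad K(\tau,t)=\frac{\avg{f_tf_\tau}}{\avg{A_\tau^2}}\quad,
\end{equation}
with a prescribed drift $D$. This is the problem of sec.~\ref{sec:criterion} with $u_t=A_t/\avg{A_t^2}$ and $F_t=\dot A_t-D(A_t,t)$. We split the drift as $D=\omega(t)A_t-r_t$, where $\omega(t)=\langle\dot A_tA_t\rangle/\avg{A_t^2}$ is the linear Mori drift and $\|r\|_2<\infty$. The projector $\cP_t=A_tA_t^*/\avg{A_t^2}$ has the derivative $u_t(\dot A_t-\omega A_t)^*+(\dot A_t-\omega A_t)u_t^*$. Hence
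\[
\cB_t=\cP_t-\cP_0+\int_0^t\dd\tau\,\left(u_\tau r_\tau^*+r_\tau u_\tau^*\right)\quad.
\]

For $r=0$ we have $\cN_t\ge1-\cP_t\ge0$ and $\cP_tF_t=0$, so that $I\le\|F\|_2^2$. Statement (i) then reproduces the known fact that the linear equation is exact at all times.

For $r\ne0$ we use that the largest eigenvalue of $\cP_t-\cP_0$ is $\sqrt{1-c(t)^2}$, where $c(t)=\avg{A_tA_0}/(\|A_t\|\|A_0\|)$. By (ii), the nonlinear eq.~\ref{eq:nsGLE} is exact, with a unique kernel, as long as
\[
\sqrt{1-c(t)^2}+2\int_0^t\dd\tau\;\frac{\|r_\tau\|}{\|A_\tau\|}<1\quad.
\]
In summary, a nonlinear drift and linear memory with an FDR can be obtained out of equilibrium without truncating any expansion. By (v), however, there can be no derivation that is valid for all systems and all times.

\section{Summary}

We asked for which systems a GLE with a prescribed nonlinear drift, linear memory and an FDR is exact. For two-time kernels we gave a necessary and sufficient condition. Apart from an integrability requirement in the borderline case, it states that the largest eigenvalue of the work operator must not exceed the noise temperature. If the inequality is strict, the kernel is unique and follows from a linear differential equation.

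For Hamiltonian systems in equilibrium, this turns the conclusion of ref.~\cite{Schilling} into a theorem and extends it to all two-time kernels: for a generic potential the equation fails, whatever the noise temperature. We also showed the limits of that conclusion. The equation is always exact on an initial time interval, and there are nonlinear systems for which it is exact at all times.

Three restrictions should be kept in mind. First, the fluctuating force we construct need not be Gaussian or uncorrelated with the initial state. To replace it by independent Gaussian noise is a further approximation, whereas the negative results apply to such simulations as they stand. Second, genericity is a topological statement about systems with finitely many degrees of freedom, and the time at which the equation fails may be long. For a given system, this time has to be determined from eq.~\ref{eq:matrix}. Third, for the stationary version we have a necessary condition and a sufficient one, but they do not coincide. It would be interesting to close this gap.

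\end{document}
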